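\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{fact}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathsf A}
\newcommand{\AR}{\mathcal A}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\dlog}{d\log}

\title[The rank of the braid resonance web]{A short proof of the rank formula for the resonance webs of the braid arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pereira proved that the web defined by all cross-ratios of $n+3$ points of $\PP^1$ has rank
$3\binom{n+3}{4}-\binom{n+2}{3}-\binom{n+1}{2}-n$. We give an elementary proof. Each cross-ratio is assigned a level $s\in\{1,2,3,4\}$ and is shown to contribute exactly $s-1$ to the rank. The upper bound comes from a single mixed partial derivative. The lower bound comes from the identities for the logarithm and the dilogarithm, which we verify directly.
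\end{abstract}

\maketitle

\section{The theorem}

Let $n\ge2$, and let $\A_{0,n+3}$ be the arrangement in $\PP^n$ of the hyperplanes $x_i=0$ $(0\le i\le n)$ and $x_i=x_j$ $(0\le i<j\le n)$. Its complement $M$ is the moduli space of $n+3$ distinct ordered points of $\PP^1$: in the chart $x_0=1$, take
\begin{equation}\label{chart}
(z_1,\dots,z_{n+3})=(x_1,\dots,x_n,1,0,\infty).
\end{equation}
A \emph{quadruple} is a four-element set $I\subset\{1,\dots,n+3\}$. Let $t_I\colon M\to\C\setminus\{0,1\}$ be the cross-ratio of the points $z_i$, $i\in I$, taken in any order. The resonance web $\W(\A_{0,n+3})$ consists of the $\binom{n+3}{4}$ foliations $t_I=\text{const}$. This description is also the starting point of \cite{Pe}, where it is quoted from \cite{CS}. For completeness we prove it in the appendix.

Fix $p\in M$. Let $\Omega_I$ be the space of germs at $p$ of closed holomorphic $1$-forms that vanish on the fibres of $t_I$. Since $t_I$ is a submersion, these are the forms $f'(t_I)\,dt_I$, with $f$ a holomorphic germ at $t_I(p)$. The space $\Omega_I$ does not depend on the order chosen for the four points. The space of \emph{abelian relations} at $p$ is
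\[
\AR=\Big\{(\eta_I)\in\bigoplus_I\Omega_I \;:\; \sum_I\eta_I=0\Big\},
\]
and the \emph{rank} of the web is $\dim\AR$ for generic $p$.

\begin{theorem}[Pereira {\cite[Theorem 4.1]{Pe}}]
For every $n\ge2$,
\[
\operatorname{rank}\W(\A_{0,n+3})=3\binom{n+3}{4}-\binom{n+2}{3}-\binom{n+1}{2}-n .
\]
\end{theorem}

\subsection*{Previous proofs}
The case $n=2$ is due to Bol \cite{Bol}, and the case $n=3$ to Pereira and Pirio (see \cite{CL}). I know of two approaches to the general case.

Pereira \cite{Pe} obtains the upper bound by filtering abelian relations by order of vanishing and proving, by a double induction, that the web is ordinary in the sense of Cavalier and Lehmann \cite{CL}. His lower bound uses Chen's theory of iterated integrals and Arnold's computation of the cohomology of $M$. A binomial identity then shows that the two bounds agree.

Dufour and Lehmann \cite{DL1,DL2} study families of webs built from functions of a bounded number of the coordinates. They point out in \cite{DL1} that their method reproves the theorem. It relies on the Cavalier--Lehmann theory and on a reduction to $n\le4$, where the curvature of a connection is shown to vanish by computer algebra.

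\subsection*{What is new}
The contribution of this note is the proof in Section~\ref{proof}. It orders the quadruples so that the upper and lower bounds agree for each quadruple separately. It needs no general rank bound, ordinariness, iterated integrals, Betti numbers, induction on $n$ or machine computation. Beyond calculus, it uses only that a nonsingular homogeneous linear differential equation of order $r$ has at most $r$ independent solutions. The proof works at every point $p\in M$ and gives an explicit basis of $\AR$.

Some ingredients are classical. Eliminating unknown functions by differentiation goes back to Abel \cite{Ab}; see \cite{Pi}. For large webs this is usually impractical, but here it takes one step, provided that we vary the number of points held fixed. Identity \eqref{five} below is the five-term relation of the dilogarithm \cite{Za}, and our verification is a version of the standard one by bilinearity. Sorting first integrals by the number of variables they involve also underlies \cite{DL1,DL2}.

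\section{The proof}\label{proof}

Define the \emph{level} $\lev(I)$ to be the least $s\in\{1,2,3,4\}$ such that $I$ contains the last $4-s$ of the labels $1,\dots,n+3$. A quadruple of level at most $s$ consists of these $4-s$ labels and any $s$ of the other $n+s-1$. Hence
\begin{equation}\label{count}
\#\{I:\lev(I)\le s\}=\binom{n+s-1}{s}.
\end{equation}

\begin{lemma}\label{upper}
Let $I$ have level $s$. Consider the abelian relations whose components of level greater than $s$ all vanish. Their $I$-components form a space of dimension at most $s-1$.
\end{lemma}

\begin{proof}
Integrate such a relation to get
\[
\sum_{\lev(J)\le s}f_J(t_J)=\text{const}.
\]
Represent $p$ by $n+3$ distinct points of $\C$. Hold the last $4-s$ points fixed and let the others move independently. Every $J$ in the sum consists of the fixed points and exactly $s$ moving points. Let $z_{i_1},\dots,z_{i_s}$ be the moving points of $I$. Every other $J$ omits one of them, so the operator $\partial^s/\partial z_{i_1}\cdots\partial z_{i_s}$ kills all the terms with $J\ne I$. By the chain rule, what remains is
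\begin{equation}\label{ode}
c_s\,f_I^{(s)}(t_I)+\dots+c_1\,f_I'(t_I)=0,
\qquad c_s=\prod_{r=1}^s\frac{\partial t_I}{\partial z_{i_r}},
\end{equation}
where $c_1,\dots,c_s$ are holomorphic and do not depend on the relation.

A cross-ratio is a M\"obius transformation of each of its arguments. So $c_s$ does not vanish, and $t_I$ is a local coordinate on the line where only $z_{i_1}$ moves. On that line, \eqref{ode} is a nonsingular homogeneous linear differential equation of order $s-1$ for $f_I'$. (For $s=1$ it says $f_I'=0$.) Its solution space has dimension at most $s-1$.
\end{proof}

\begin{lemma}\label{lower}
Let $I$ have level $s$. Then $\Omega_I$ contains $s-1$ linearly independent forms that lie in $\sum_{\lev(J)<s}\Omega_J$.
\end{lemma}

\begin{proof}
For a cross-ratio $t$ of $I$ and any branches of the logarithms, put
\[
\theta_1=\dlog t,\qquad \theta_2=\dlog(1-t),\qquad
\theta_3=\log t\;\dlog(1-t)-\log(1-t)\;\dlog t .
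\]
These elements of $\Omega_I$ are independent. Indeed, dividing by $dt/(t(1-t))$ turns them into $1-t$, $-t$ and $-t\log t-(1-t)\log(1-t)$, and the last function has nonzero second derivative. We show that $\theta_1,\dots,\theta_{s-1}$ have the required property, using the normalization \eqref{chart}. For $s=1$ there is nothing to prove.

\smallskip
\emph{Level $2$.} The points of $I$ are $z_i,z_j,0,\infty$ with $i,j\le n$. For $t=z_j/z_i$,
\begin{equation}\label{two}
\theta_1=\dlog z_j-\dlog z_i .
\end{equation}
Each term on the right comes from a quadruple $z_a,1,0,\infty$, which has level $1$.

\smallskip
\emph{Level $3$.} The points of $I$ are $z_i,z_j,z_k,\infty$ with $i,j,k\le n+1$. For $t=(z_i-z_j)/(z_i-z_k)$,
\begin{equation}\label{three}
\begin{aligned}
\theta_1&=\dlog(1-z_j/z_i)-\dlog(1-z_k/z_i),\\
\theta_2&=\dlog(1-z_j/z_k)-\dlog(1-z_i/z_k).
\end{aligned}
\end{equation}
Each term on the right comes from a quadruple $z_a,z_b,0,\infty$, which has level at most $2$.

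\smallskip
\emph{Level $4$.} The points of $I$ are finite. To lighten notation, call them $z_1,\dots,z_4$. For $i<j$ choose a branch $L_{ij}$ of $\log(z_j-z_i)$. For $t=\frac{(z_2-z_1)(z_4-z_3)}{(z_3-z_1)(z_4-z_2)}$ we may take
\[
\log t=(L_{12}+L_{34})-(L_{13}+L_{24}),\qquad
\log(1-t)=(L_{14}+L_{23})-(L_{13}+L_{24}).
\]
Thus
\begin{equation}\label{four}
\theta_1=d(L_{12}-L_{13})+d(L_{34}-L_{24}),\qquad
\theta_2=d(L_{14}-L_{13})+d(L_{23}-L_{24}).
\end{equation}
For functions $u,v,w$ define
\begin{align*}
\langle u,v,w\rangle&=(u-w)\,d(v-w)-(v-w)\,d(u-w)\\
&=(u\,dv-v\,du)+(v\,dw-w\,dv)+(w\,du-u\,dw).
\end{align*}
Then
\begin{equation}\label{five}
\begin{aligned}
\theta_3&=\langle L_{12}+L_{34},\;L_{14}+L_{23},\;L_{13}+L_{24}\rangle\\
&=\langle L_{12},L_{23},L_{13}\rangle+\langle L_{12},L_{14},L_{24}\rangle
+\langle L_{34},L_{14},L_{13}\rangle+\langle L_{34},L_{23},L_{24}\rangle .
\end{aligned}
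\end{equation}
The first equality is the definition of the bracket. The second follows from the bilinearity of $u\,dv-v\,du$: any two $L$'s from different slots of the first line occur together, in the same slots, in exactly one bracket of the second line.

Each summand on the right of \eqref{four}, and each bracket in the second line of \eqref{five}, is built from the differences of $L_{ij},L_{ik},L_{jk}$ for a single triple $i<j<k$. These differences are functions of $(z_i-z_j)/(z_i-z_k)$. So the summand lies in $\Omega_J$ for the quadruple $J$ of points $z_i,z_j,z_k,\infty$, which has level at most $3$.
\end{proof}

\begin{proof}[Proof of the Theorem]
List the quadruples as $I_1,I_2,\dots$ in order of nondecreasing level. Let $\AR_m\subset\AR$ consist of the relations that involve only $I_1,\dots,I_m$, so that $\AR_0=0$. Taking the $I_m$-component identifies $\AR_m/\AR_{m-1}$ with a subspace of $\Omega_{I_m}$. Its dimension is at most $\lev(I_m)-1$ by Lemma~\ref{upper}, and at least $\lev(I_m)-1$ by Lemma~\ref{lower}. By \eqref{count},
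\[
\dim\AR=\sum_I\big(\lev(I)-1\big)=\sum_{s=1}^3\#\{I:\lev(I)>s\}
=\sum_{s=1}^3\left[\binom{n+3}{4}-\binom{n+s-1}{s}\right].
\]
This is the stated formula.
\end{proof}

\begin{remark}
The proof shows that the relations \eqref{two}--\eqref{five}, written once for each quadruple of the corresponding level, form a basis of $\AR$. For $n=2$ the five quadruples have levels $1,1,2,3,4$, giving Bol's rank $6$. For $n=3$ there are $3,3,4,5$ quadruples of levels $1,2,3,4$, giving rank $3+8+15=26$.
\end{remark}

\begin{remark}
The ordinariness of the web, which we did not need, follows from the same observation as Lemma~\ref{upper}. Let $s\le4$ and hold the last $4-s$ points fixed. Among the symmetric powers $(dt_J)^s$ with $\lev(J)\le s$, the monomial $dz_{i_1}\cdots dz_{i_s}$ occurs only in the one whose moving points are $z_{i_1},\dots,z_{i_s}$, and there its coefficient is nonzero. So these powers are independent, and by \eqref{count} they form a basis of $\operatorname{Sym}^sT_p^*M$. For $s>4$, monomials involving four distinct variables show in the same way that all the $(dt_J)^s$ are independent.
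\end{remark}

\appendix
\section{The resonance web is the web of cross-ratios}

This appendix reproves the known description of the web used in Section~1. As in \cite{Pe}, identify $H^\bullet(M,\C)$, by Arnold's theorem \cite{Ar}, with the algebra of differential forms generated by the $\dlog x_i$, $\dlog(x_i-1)$ and $\dlog(x_i-x_j)$. The first resonance variety $\mathsf R^1$ is the set of $\alpha\in H^1(M,\C)$ such that $\alpha\wedge\beta=0$ for some $\beta\in H^1(M,\C)\setminus\C\alpha$. The resonance web has one foliation for each irreducible component of $\mathsf R^1$, defined by the forms in that component.

\begin{fact}[Cohen--Suciu \cite{CS}]
The irreducible components of $\mathsf R^1$ are the planes
$\Sigma_I=\C\,\dlog t_I+\C\,\dlog(1-t_I)$.
\end{fact}

\begin{proof}
Clearly $\Sigma_I\subset\mathsf R^1$. Pull all forms back to the space of $n+3$ distinct points of $\C$, and put $e_{ij}=\dlog(z_i-z_j)$. Then $\Sigma_I$ consists of the combinations of the six $e_{ij}$ with $i,j\in I$ whose coefficients agree on disjoint pairs and sum to zero. In particular these planes are distinct.

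Let $\alpha=\sum_{i<j}a_{ij}e_{ij}$ and $\beta=\sum_{i<j}b_{ij}e_{ij}$ be independent elements of $H^1(M,\C)$ with $\alpha\wedge\beta=0$. Put $v_{ij}=v_{ji}=(a_{ij},b_{ij})\in\C^2$. Up to sign, $x_i$, $x_i-1$ and $x_i-x_j$ are products of cross-ratios, so $\sum_{j\ne i}v_{ij}=0$ for every $i$.

The residue of $\alpha\wedge\beta$ along $z_i=z_j$ is the restriction of $a_{ij}\beta-b_{ij}\alpha$ to that hyperplane. Its vanishing gives, for distinct $i,j,k,l$,
\[
\det(v_{ij},v_{kl})=0,\qquad \det(v_{ij},\,v_{ik}+v_{jk})=0 .
\]
By the second equation and its permutations, if the three vectors $v_{ij},v_{ik},v_{jk}$ of a triangle span $\C^2$, then their sum is zero.

Some two of the $v_{ij}$ are independent. By the first equation they share an index, so say they are $v_{12}$ and $v_{13}$. Then $v_{12}+v_{13}+v_{23}=0$, and these three vectors are pairwise independent. For $k,l\ge4$, the first equation shows that $v_{kl}=0$, and that $v_{1k},v_{2k},v_{3k}$ are multiples of $v_{23},v_{13},v_{12}$ respectively. If one of these multiples is nonzero, say $v_{1k}$, then the triangles $12k$ and $13k$ have sum zero. This forces
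\[
(v_{1k},v_{2k},v_{3k})=(v_{23},v_{13},v_{12}).
\]
If this happens for $r$ values of $k$, then $0=\sum_{j\ne1}v_{1j}=(r-1)v_{23}$. So it happens for exactly one $k$, and $\alpha\in\Sigma_{\{1,2,3,k\}}$.
\end{proof}

\end{document}
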